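\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\newcommand{\sExt}{\mathcal{E}\!xt}
\newcommand{\Aone}{\mathbb{A}^1}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
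\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}

\title[Degenerating natural Lagrangians and Prymian systems]{A short proof of the degeneration of natural Lagrangians and Prymian integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Franco's degeneration theorem says that the natural Lagrangians and the Prymian integrable systems of a K3 surface with an anti-symplectic involution degenerate into fixed loci of involutions on Higgs moduli spaces. We give a short proof, valid for all ranks, degrees and polarizations. The family is described by one equation, $t\varphi=s$, for a sheaf with a twisted endomorphism on the original surface. Flatness is obtained by deforming one stable summand at a time.

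The construction works for a curve $C$ in any smooth projective surface $S$, and it is flat if $K_S$ is trivial or $K_S\cdot C<0$. Flatness was originally asserted for every surface. We show by an example that this is false.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Context and motivation}

Donagi, Ein and Lazarsfeld \cite{DEL} observed that deforming a K3 surface to the normal cone of a curve $C$ turns the Beauville--Mukai system into the Hitchin system of $C$. De Cataldo, Maulik and Shen \cite{dCMS} used the analogue for abelian surfaces in their work on the P=W conjecture.

An anti-symplectic involution of the K3 surface singles out two subvarieties of the Beauville--Mukai system. The sheaves isomorphic to their pull-back give the natural Lagrangian of Franco--Jardim--Menet \cite{FJM}. The sheaves dual to their pull-back give the Prymian systems of Markushevich--Tikhomirov \cite{MT}, Arbarello--Sacc\`a--Ferretti \cite{ASF} and Matteini \cite{Mat}. Sawon \cite{Saw} asked whether these systems also degenerate into systems of Hitchin type, and Sawon--Shen \cite{SS} treated the case where $C$ is the fixed curve and the quotient is a del Pezzo surface.

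Franco answered the question in \cite[Theorems 4.12 and 4.14, Corollaries 4.15 and 4.16]{Fr}: the limits are the fixed loci of two explicit involutions on the Higgs moduli space. His argument takes place on a blow-up of $S\times\PP^1$ with reducible central fibre. It constructs the involutions on the surface, on a ruled surface and on the threefold, and compares them through Grothendieck duality and the spectral correspondence. More recently, Zhao \cite{Zh} related the ambient family to a deformation to the normal cone of moduli spaces, assuming that there are no strictly semistable sheaves. Prymian systems usually do contain such sheaves.

\subsection{Main results}

We reprove Franco's theorem [Theorem \ref{tm main} and Corollary \ref{co K3}] in two steps. Let $s$ be the equation of $C$ in $S$. We first describe the family as the moduli space of pairs
\[
(F,\ \varphi\colon F\to F(C))\qquad\text{with}\qquad t\varphi=s,
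\]
where $F$ is a sheaf on $S$ itself. For $t\neq0$ such a pair is just a sheaf, and for $t=0$ it is a Higgs bundle on $C$ [Lemma \ref{lm pairs}]. Pull-back and duality on $S$ preserve the equation, so each involution is defined once, for all $t$ [Lemma \ref{lm involutions}]. Next, a fixed polystable Higgs bundle is a sum of fixed stable summands and of couples of exchanged ones. Stable summands are smooth points of their own families [Lemma \ref{lm smooth}], so they can be moved off the central fibre without breaking the symmetry. This proves flatness.

Two assertions of \cite{Fr} are false in the generality in which they are stated, and we prove corrected versions. We refer throughout to the arXiv text.
\begin{itemize}
\item Flatness is asserted for every surface, but the central fibre can have larger dimension than the general one [Example \ref{ex not flat}]. We construct the families and identify their fibres for every surface. We prove flatness when $K_S$ is trivial or $K_S\cdot C<0$, which includes all K3, abelian and del Pezzo surfaces.
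\item The support maps of the fixed loci are asserted to be surjective. This fails for the natural Lagrangian of odd degree over an Enriques surface. For K3 surfaces we determine exactly when it holds [Proposition \ref{pr onto}].
\end{itemize}
The relative symplectic form of \cite[Theorem 4.4]{Fr} is also visible from the equation [Proposition \ref{pr symplectic}]. As in \cite{Fr}, the main theorem is about subvarieties. We add that their scheme-theoretic central fibres are reduced [Proposition \ref{pr product}]. This refinement uses deeper results, and nothing else depends on it.

The ingredients have well-known sources. Our equation is the Rees algebra presentation of the deformation to the normal cone \cite[\S5.1]{Ful}, which is also used in \cite{Zh}. Reading sheaves as modules over such an algebra is the method of \cite{BNR}. Smoothness for coprime rank and degree appears in \cite{dCMS}, and local triviality of the ambient family was noted in special cases by Mauri \cite{Mau} and Felisetti--Mauri \cite{FM}. The grouping of stable summands is the familiar one for polystable orthogonal and symplectic bundles.

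\subsection{Outline of the paper}

Section \ref{sc preliminaries} defines the objects and lists the standard facts we use. Section \ref{sc degeneration} proves the main theorem. Section \ref{sc complements} treats K3 surfaces, the symplectic form, the scheme structure and the counterexample.

\section{Sheaves, Higgs bundles and their involutions}\label{sc preliminaries}

\subsection{The moduli spaces}

We work over $\CC$. Varieties are reduced but may be reducible. Let $S$ be a smooth projective surface with a polarization $H$, and let $C\subset S$ be a smooth connected curve of genus $g\geq2$. Write $s$ for the canonical section of $\Oo_S(C)$, and put $L=\Oo_S(C)|_C$ and $\ell=C^2$. Fix integers $n\geq1$ and $a$, and set
\[
d=a-\tfrac12n(n-1)\ell,\qquad \chi=d+n(1-g).
\]
Then $\chi$ is the Euler characteristic of a line bundle of degree $a$ on a curve of class $nC$, and also that of a vector bundle of rank $n$ and degree $d$ on $C$.

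In the scheme $\Div(S)$ of effective divisors, those of bounded degree form finitely many projective connected components. Let $\rB=\{nC\}$ be the component containing $nC$. A pure one-dimensional sheaf $F$ on a smooth surface has a two-term locally free resolution, whose determinant defines the divisor $\supp F$. The same holds in flat families, compatibly with base change. We shall compare the morphisms
\[
\supp\colon\rM\longrightarrow\rB
\qquad\text{and}\qquad
\Mm\longrightarrow\Bb=\bigoplus_{i=1}^nH^0(C,L^i).
\]
Here $\rM$ is the moduli space of $H$-semistable sheaves with support in $\rB$ and Euler characteristic $\chi$. The space $\Mm$ classifies semistable $L$-twisted Higgs bundles $(E,\varphi\colon E\to E\otimes L)$ of rank $n$ and degree $d$. The second morphism is the Hitchin map, given by the characteristic polynomial, and it is proper \cite{Nit}.

The proof of the main theorem uses the following standard facts.
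\begin{enumerate}
\item[(F1)] The semistable sheaves with given Hilbert polynomial on the fibres of a polarized projective morphism have a moduli scheme, compatible with base change. It is a good quotient of an open subscheme $Q$ of a relative Quot scheme by a reductive group. Its closed points are the polystable sheaves, and its stable locus is open and has a universal sheaf \'etale locally \cite[I, Theorem 1.21]{Sim}.
\item[(F2)] The tangent space of a fibre of this moduli scheme at a stable sheaf $\Ff$ is $\Ext^1(\Ff,\Ff)$. If $\Ff$ is semistable and $\Ext^2(\Ff,\Ff)=0$, then $Q$ is smooth over the base at $\Ff$, and so is the moduli scheme if $\Ff$ is stable \cite[\S\S2.2, 4.5]{HL}.
\item[(F3)] If $K_S$ is trivial, so that $L\cong K_C$, the stable loci of $\rM$ and $\Mm$ are smooth of pure dimension $m=n^2\ell+2$ \cite{Muk,Nit}, and that of $\Mm$ is irreducible.
\end{enumerate}
For irreducibility in degree $0$ see \cite[II, Theorem 11.1]{Sim}. In any degree it is a well-known consequence of Laumon's theorem that the nilpotent cone is Lagrangian \cite{Lau}. Indeed, the Hitchin fibres in the stable locus then have dimension at most $m/2=\dim\Bb$, so every component dominates $\Bb$, and the general fibre is a Jacobian \cite{BNR}.

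\subsection{The involutions and their fixed loci}

Let $\zeta$ be an involution of $S$ with $\zeta(C)=C$. It acts on $\Oo_S(C)$, viewed as a sheaf of rational functions, and fixes $s$. The induced action on the normal bundle $L$ is that of $d\zeta$. We always use this action to pull back Higgs fields. Statements about Prymian systems also involve a line bundle $J\cong\zeta^*J$ on $S$ with $2a=nJ\cdot C+n^2\ell$. By adjunction this condition reads
\begin{equation}\label{eq J}
2\chi/n=(J-K_S)\cdot C .
\end{equation}
For a pure one-dimensional sheaf $F$ put
\[
\lambda F=\zeta^*\sExt^1_S(F,J).
\]
The sheaf $\sExt^1_S(F,J)$ is computed by transposing a two-term resolution. Hence $\lambda$ is an exact contravariant functor on pure one-dimensional sheaves, it works in flat families, and $\lambda^2F\cong F$. Moreover $\supp\lambda F=\zeta^*\supp F$, and Serre duality gives
\begin{equation}\label{eq chi}
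\chi(\lambda F)=(J-K_S)\cdot\supp F-\chi(F).
\end{equation}

Let $\rB^+$ be the connected component of $nC$ in the locus of $\zeta$-invariant divisors. Define $\rN$ (resp.\ $\rP$) as the closure in $\rM$ of the set of polystable $F$ with $\supp F\in\rB^+$ and $\zeta^*F\cong F$ (resp.\ $\lambda F\cong F$). Closures are taken because the two functors need not preserve semistability on all of $\rM$. Define $\Nn$ and $\Pp$ as the subvarieties of $\Mm$ fixed, respectively, by
\begin{equation}\label{eq Higgs involutions}
(E,\varphi)\mapsto\zeta^*(E,\varphi)
\qquad\text{and}\qquad
(E,\varphi)\mapsto\zeta^*(E^*\otimes J|_C\otimes L,\ \varphi^{\mathsf T}).
\end{equation}
Both lie over the subspace $\Bb^+\subset\Bb$ of $\zeta$-invariant elements. The next lemma shows that these are the fibrations considered in \cite{Fr}.

\begin{lemma}\label{lm bases}
Suppose that the quotient $q\colon S\to T=S/\zeta$ is a smooth surface and that $C=q^*D$. Put $W=\Oo_T(D)|_D$. Then $\rB^+=q^*\{nD\}$ and $\Bb^+=\bigoplus_{i=1}^nq^*H^0(D,W^i)$.
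\end{lemma}

\begin{proof}
An invariant divisor $A$ is a pull-back exactly when it contains each component of the ramification curve $R$ with even multiplicity, that is, when $\zeta$ acts trivially on $\Oo_S(-A)|_R$. This condition is open and closed among invariant divisors. The map $q^*\colon\Div(T)\to\Div(S)$ is injective and proper, so it is a homeomorphism onto that locus. This gives the first equality. The second holds because $L=q^*W$ equivariantly.
\end{proof}

\section{Degeneration of the fixed loci}\label{sc degeneration}

\subsection{The family as a moduli space of pairs}

Let $y$ be the tautological section on $\Tot\Oo_S(C)$, and consider
\[
\bS=\{ty=s\}\subset\Tot\Oo_S(C)\times\Aone,
\]
with its affine projection $p\colon\bS\to S$. Then $\bS_t=S$ for $t\neq0$, and $\bS_0=\Tot L$. If $(x,s)$ are local coordinates on $S$ at a point of $C$, then $(x,y,t)$ are coordinates on $\bS$, and $t^{-1}ds\wedge dx=dy\wedge dx$ as relative forms. So $\bS$ is smooth over $\Aone$, and division by $t$ gives
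\begin{equation}\label{eq K}
p^*K_S\cong K_{\bS/\Aone}.
\end{equation}

For $k\gg0$, the sum of $kp^*H$ and the divisor at infinity is relatively ample on the closure of $\bS$ in $\PP(\Oo_S\oplus\Oo_S(C))\times\Aone$. Apply (F1) to this closure and keep the sheaves that avoid infinity, which is an open condition. Among them, let $\bM\to\Aone$ be the open and closed subscheme of the one-dimensional sheaves $\Ff$ with $\chi(\Ff)=\chi$ and $\supp p_*\Ff\in\rB$. Taking supports in $\bS_t$ gives a morphism $\bM\to\bB$, where $\bB$ is the relative Hilbert scheme of proper divisors whose push-forward to $S$ lies in $\rB$.

Since $p$ is affine, a coherent sheaf $\Ff$ on $\bS_t$ with proper support is the same as a coherent sheaf $F=p_*\Ff$ on $S$ with an action of $y$. In other words, it is a \emph{pair}
\begin{equation}\label{eq pair}
(F,\ \varphi\colon F\to F(C)),\qquad t\varphi=s\cdot\mathrm{id}_F .
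\end{equation}
This also holds in families. Semistability means that $F$ is pure and satisfies the usual inequality for the slope $\chi(F')/(H\cdot\supp F')$ of its $\varphi$-invariant subsheaves $F'$.

\begin{lemma}\label{lm pairs}
Over $\CC^*=\Aone\setminus\{0\}$, the morphism $\bM\to\bB$ is the product of $\rM\to\rB$ with $\CC^*$. Its fibre at $0$ is the Hitchin map $\Mm\to\Bb$.
\end{lemma}

\begin{proof}
If $t$ is invertible, \eqref{eq pair} says that $\varphi=s/t$, and every subsheaf is invariant. If $t=0$, it says that $F$ is an $\Oo_C$-module and puts no condition on $\varphi$. A pure such $F$ is a vector bundle on $C$, of rank $n$ and degree $d$, and the slope inequality is that of Higgs bundles. Proper divisors of degree $n$ over $C$ in $\Tot L$ have unique monic equations, so $\bB_0=\Bb$. Finally, $\Ff$ is the cokernel of $y-\varphi\colon p^*(F\otimes L^{-1})\to p^*F$, so its support is $\det(y-\varphi)=0$.
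\end{proof}

\subsection{Involutions on pairs}

The functors $\zeta^*$ and $\lambda$ carry a map $F\to F(C)$ to a map of the same kind, and carry multiplication by $s$ to multiplication by $s$. They therefore act on families of pairs, preserving $t$.

Let $V\subset\rB$ be the $\zeta$-invariant set of divisors all of whose irreducible components are numerically integer multiples of $C$. Its complement consists of the sums $A'+A''\in\rB$ of effective divisors in which $A'$ is not such a multiple. This is a finite union of images of projective schemes, so $V$ is open. Hence
\[
\bU=\{(F,\varphi,t)\in\bM:\ \supp F\in V\}
\]
is open. It contains the central fibre, on which $\supp F=nC$.

\begin{lemma}\label{lm involutions}
On $\bU$, the functors $\zeta^*$ and $\lambda$ preserve semistability and stability, and define regular involutions over $\Aone$. At $t=0$ these are the involutions \eqref{eq Higgs involutions}.
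\end{lemma}

\begin{proof}
If $\supp F\in V$, every nonzero subsheaf or pure quotient $F'$ has $\supp F'\equiv rC$ for some $r>0$. So stability can be tested with the slope $\mu=\chi(F')/r$. The functor $\zeta^*$ preserves $\mu$. The functor $\lambda$ exchanges saturated subpairs with pure quotient pairs, and replaces $\mu$ by $2\chi/n-\mu$ because of \eqref{eq J} and \eqref{eq chi}. Thus both preserve $\chi$, semistability and stability. The last claim follows from the isomorphism $\sExt^1_S(E,J)\cong E^*\otimes J(C)|_C$, which is functorial in the vector bundle $E$ on $C$.
\end{proof}

\subsection{Flatness}

\begin{lemma}\label{lm smooth}
If $K_S$ is trivial or $K_S\cdot C<0$, then $\bM\to\Aone$ is smooth at every stable Higgs bundle.
\end{lemma}

\begin{proof}
Suppose that $K_S\cdot C<0$, and let $\Ff$ correspond to a semistable Higgs bundle $\Ee$. By \eqref{eq K}, $\Ext^2(\Ff,\Ff)$ is dual to the space of Higgs morphisms $\Ee\to\Ee\otimes K_S|_C$. It vanishes because the target is semistable of smaller slope. Now apply (F2).

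Suppose that $K_S$ is trivial, and use (F3). A stable vector bundle $E$ of rank $n$ and degree $d$ on $C$ gives a section $t\mapsto(E,0,t)$ of the stable locus of $\bM$. An irreducible component of the stable locus containing this section dominates $\Aone$, so it has dimension $m+1$. Its fibre at $0$ is nonempty of dimension $m$, hence is the whole stable locus of $\Mm$. At any point $e$ of that locus,
\[
m+1\leq\dim_e\bM\leq\dim T_e\bM\leq\dim T_e\Mm+1=m+1 .
\]
So $\bM$ is smooth at $e$, and $dt\neq0$ there.
\end{proof}

\begin{theorem}\label{tm main}
For every $S$, the subsets
\[
\bN=(\rN\times\CC^*)\cup\Nn\qquad\text{and}\qquad\bP=(\rP\times\CC^*)\cup\Pp
\]
are closed subvarieties of $\bM$. The support morphism restricts on them to $\rN\to\rB^+$ and $\rP\to\rB^+$ for $t\neq0$, and to the Hitchin maps $\Nn\to\Bb^+$ and $\Pp\to\Bb^+$ for $t=0$.

If $K_S$ is trivial or $K_S\cdot C<0$, then $\bN$ and $\bP$ are flat over $\Aone$.
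\end{theorem}

\begin{proof}
Let $(\sigma,Z)$ be $(\zeta^*,\bN)$ or $(\lambda,\bP)$. By Lemma \ref{lm involutions}, $\sigma$ preserves polystability on $\bU$. So a polystable pair in $\bU$ is a fixed point exactly when it is isomorphic to its image. Therefore $Z\cap\bU$ is the set of fixed points with $\supp F\in\rB^+$, which is closed in $\bU$. As $Z$ is also closed over $\CC^*$, it is closed in $\bM$. Lemma \ref{lm pairs} identifies the support morphisms.

A variety over $\Aone$ is flat if none of its components lies in a fibre \cite[III.9.7]{Har}. So it suffices to find a holomorphic section of $Z$, over a small disc, through each polystable Higgs bundle $\Ee\cong\sigma\Ee$. The involution $\sigma$ permutes the isomorphism classes of the stable summands of $\Ee$, preserving multiplicities. Hence
\[
\Ee\cong\bigoplus_i\Ee_i\oplus\bigoplus_j(\Gg_j\oplus\sigma\Gg_j),
\]
with all $\Ee_i$ and $\Gg_j$ stable and $\sigma\Ee_i\cong\Ee_i$. The summands have the slope of $\Ee$, and \eqref{eq J} depends only on the slope. So Lemmas \ref{lm involutions} and \ref{lm smooth} apply to each summand, in the family $\bM$ of its own rank and degree.

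By smoothness there is a local section $\Gg_j(t)$ through $\Gg_j$. At $\Ee_i$, complete the invariant function $t$ to local coordinates $(t,z_1,z_2,\dots)$ with $\sigma^*z_k=\pm z_k$. The $t$-axis is then a section $\Ee_i(t)$ of fixed points. For small $t$ all these pairs are stable, lie in their respective open sets $\bU$, and have the same slope. Thus
\[
\Ee(t)=\bigoplus_i\Ee_i(t)\oplus\bigoplus_j\bigl(\Gg_j(t)\oplus\sigma\Gg_j(t)\bigr)
\]
is a section of $\bM$ through $\Ee$, made of polystable pairs with $\sigma\Ee(t)\cong\Ee(t)$. Their supports in $S$ form a connected family of invariant divisors containing $nC$, so they lie in $\rB^+$. Hence the section lies in $Z$.
\end{proof}

\begin{remark}
In \cite[Proposition 4.9]{Fr}, flatness of the fixed loci is deduced from flatness of the ambient family and regularity of the involutions along the central fibre. These two properties do not suffice. On the flat family $xy=t$, the involution $(x,y)\mapsto(-x,-y)$ fixes only the origin.
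\end{remark}

\section{K3 surfaces and further properties of the degeneration}\label{sc complements}

\subsection{Natural Lagrangians and Prymian integrable systems}

In this subsection $S$ is a K3 surface with symplectic form $\omega$, and $\zeta^*\omega=-\omega$. Then $T=S/\zeta$ is smooth, $\rN$ is the natural Lagrangian and $\rP$ is the Prymian system. Write $\zeta_C^*$ for the usual pull-back of bundles and $1$-forms on $C$.

\begin{corollary}\label{co K3}
The varieties $\rN$ and $\rP$, with their support maps, degenerate flatly into the loci of the moduli space of $K_C$-Higgs bundles of rank $n$ and degree $d$ that are fixed, respectively, by
\[
(E,\varphi)\mapsto(\zeta_C^*E,\,-\zeta_C^*\varphi)
\quad\text{and}\quad
(E,\varphi)\mapsto(\zeta_C^*E^*\otimes J|_C\otimes K_C,\,-\zeta_C^*\varphi^{\mathsf T}).
\]
\end{corollary}

\begin{proof}
Contraction with $\omega$ identifies $L$ with $K_C$. Since $\zeta^*\omega=-\omega$, it takes the action of $\zeta$ on $L$ to minus the usual action on $K_C$. Apply Theorem \ref{tm main}.
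\end{proof}

This covers the curves $C=q^*D$ of \cite{Fr} as well as the fixed curve used in \cite{SS}. In the first case we can say when the support maps are onto.

\begin{proposition}\label{pr onto}
Let $C=q^*D$. Each of the maps $\rN\to\rB^+$ and $\Nn\to\Bb^+$ is surjective if and only if $a$ is even or $C\to D$ is ramified. Each of the maps $\rP\to\rB^+$ and $\Pp\to\Bb^+$ is surjective if and only if $J|_C$ is a pull-back from $D$. The last condition always holds if $T$ is an Enriques or a del Pezzo surface.
\end{proposition}

\begin{proof}
The four maps are proper, and the bases $\rB^+=q^*|nD|$ and $\Bb^+$ are irreducible. We first check that their general members are smooth connected curves. For $n=1$ the curve $C$ is such a member. Let $n\geq2$. Then $W^n$ is base point free, because $\deg W=g-1\geq\max(1,2g_D-2)$. So $y^n=q^*b$ is smooth and connected for general $b\in H^0(D,W^n)$. Since $C$ is big and nef, $H^1(T,(n-1)D)\subset H^1(S,(n-1)C)=0$. So the sections of $W^n$ lift to $T$, the system $q^*|nD|$ is base point free, and Bertini's theorem applies.

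It remains to decide whether the fibre over a smooth connected curve $A\subset\bS_t$ is empty. By Lemma \ref{lm bases}, $A$ is the pull-back of a curve $A'$ in $T$ or $\Tot W$. Let $\pi\colon A\to A'$ be the double cover. Since $p_*A\equiv nC$, the curves $p(A)$ and $C$ meet the same components of the ramification curve $R$. In particular $\pi$ is ramified exactly when $C\to D$ is.

Invariant line bundles of any even degree on $A$ are obtained by pull-back, and those of any degree from multiples of a ramification point. If $\pi$ is \'etale, every invariant line bundle descends and so has even degree. This proves the first claim.

By duality for the finite map $A\to S$ and by \eqref{eq K}, $\lambda$ sends a line bundle $G$ on $A$ to $\zeta^*(G^{-1}\otimes p^*J\otimes\Oo_A(A))$. So $G$ is fixed exactly when
\[
\pi^*\Nm G\cong p^*J\otimes\Oo_A(A),
\]
and this forces $\deg G=a$. The norm map is onto and $\Oo_A(A)$ is a pull-back. So a solution exists exactly when $p^*J|_A$ descends to $A'$. This means that a linearization of $J$ has the same sign on all components of $R$ that meet $p(A)$, which is also the condition for $J|_C$ to descend to $D$. For Enriques and del Pezzo quotients, $R$ is empty or connected.
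\end{proof}

\subsection{The symplectic structure}

\begin{proposition}\label{pr symplectic}
If $S$ has a symplectic form $\omega$, the stable locus of $\bM$ has a relative symplectic form. It is $t^{-1}$ times Mukai's form for $t\neq0$, and a nonzero multiple of Hitchin's form for $t=0$.
\end{proposition}

\begin{proof}
The stable locus is smooth over $\Aone$ by Lemma \ref{lm smooth} and (F3). By \eqref{eq K}, the form $\omega/t$ trivializes $K_{\bS/\Aone}$. Relative Serre duality for sheaves with proper support therefore gives a perfect pairing on the relative tangent bundle, whose fibres are the spaces $\Ext^1_{\bS_t}(\Ff,\Ff)$. For $t\neq0$ this is Mukai's form \cite{Muk} for $\omega/t$. So it is alternating and closed there, and hence everywhere. At $t=0$ it is Mukai's form for the canonical symplectic structure on $T^*C$, which is a nonzero multiple of Hitchin's form \cite{BBG}.
\end{proof}

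\subsection{The scheme structure of the central fibres}

Here, and only here, we use two further results.
\begin{enumerate}
\item[(F4)] Consider a moduli scheme of semistable sheaves on a K3 or abelian surface, or of semistable $K_C$-Higgs bundles. Its analytic germ at a polystable object $\bigoplus\Ff_i^{\oplus m_i}$, with the $\Ff_i$ stable and distinct, is that of a quiver variety determined by the numbers $m_i$ and $\dim\Ext^1(\Ff_i,\Ff_j)$ \cite[\S\S5, 7]{Dav}.
\item[(F5)] A morphism of complex space germs $X\to(\CC,0)$ is a product if it has a section along which the germs of the fibres are all isomorphic \cite{HM}.
\end{enumerate}

\begin{proposition}\label{pr product}
Suppose that $K_S$ is trivial or $K_S\cdot C<0$. At each $e\in\Mm$ there is an analytic isomorphism $(\bM,e)\cong(\Mm,e)\times(\CC,0)$ over $(\CC,0)$. If $\sigma\in\{\zeta^*,\lambda\}$ fixes $e$, it can be chosen $\sigma$-equivariant. In particular the scheme $\bM$ is flat over $\Aone$, and the scheme-theoretic central fibres of $\bN$ and $\bP$ are the varieties $\Nn$ and $\Pp$.
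\end{proposition}

\begin{proof}
It suffices to find a holomorphic vector field $v$ on $\bM$ near $e$ with $v(t)=1$. Its flow gives the product structure, which is equivariant if we first average $v$ under $\sigma$. The last claim follows because $\bN$ and $\bP$ agree near $\Mm$ with the reduced fixed loci.

If $K_S\cdot C<0$, the proof of Lemma \ref{lm smooth} and (F2) show that $Q$ is smooth over $\Aone$ along $t=0$. So $e$ has a neighbourhood $\Spec\Lambda^\Gamma$ with $\Gamma$ reductive and $\Lambda$ a smooth $\CC[t]$-algebra. Lift $\partial_t$ to a derivation of $\Lambda$ and take its $\Gamma$-invariant part.

If $K_S$ is trivial, write $e=\bigoplus\Ff_i^{\oplus m_i}$, with distinct stable summands of ranks $n_i$ over $C$. Lemma \ref{lm smooth} gives a section $\bigoplus\Ff_i(t)^{\oplus m_i}$ through $e$, whose summands remain stable and distinct for small $t$. By Riemann--Roch and Serre duality,
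\[
\dim\Ext^1(\Ff_i(t),\Ff_j(t))=n_in_j\ell+2\delta_{ij},
\]
independently of $t$. So $(\bM,e)$ is a product by (F4) and (F5), and this provides $v$.
\end{proof}

\subsection{Failure of flatness on a general surface}

The surface below is a higher genus version of the classical Severi--Zappa example of an obstructed curve \cite[Lecture 22]{Mum}. For a non-flat family of moduli spaces coming from a threefold, see the introduction of \cite{Zh}.

\begin{example}\label{ex not flat}
Let $C\to D$ be a double cover of smooth connected projective curves of genus at least $2$. Take a non-split extension $0\to\Oo_D\to G\to\Oo_D\to0$. It stays non-split on $C$, because $H^1(\Oo_D)\to H^1(\Oo_C)$ is injective. Put $T=\PP(G)$ and $S=T\times_DC$, with the covering involution $\zeta$. The extension defines sections $D\subset T$ and $C=q^*D\subset S$ with trivial normal bundles.

An effective divisor $A\equiv C$ is the sum of a section $C'$ and some fibres of $S\to C$. Since $C$ is nef and $A\cdot C=0$, there are no fibres, and $C'$ is equal to $C$ or disjoint from it. A disjoint section would split the extension, so $A=C$.

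Take $n=1$, $a=0$ and $J=\Oo_S$. Then $\rM_{\mathrm{red}}=\Jac(C)$, whereas $\Mm=\Jac(C)\times H^0(C,\Oo_C)$. Both involutions fix the point $\Oo_C$ and act trivially on the second factor. Thus $\rN$ and $\rP$ are nonempty, and
\[
\Nn=\rN\times\CC,\qquad\Pp=\rP\times\CC .
\]
In all three cases the proposed central fibre has larger dimension than the general fibre, so no flat family of finite type has these fibres. Hence \cite[Theorems 4.1, 4.12 and 4.14]{Fr} require some hypothesis on $(S,C)$.
\end{example}

We do not claim that our hypothesis is the weakest possible. The proof of Theorem \ref{tm main} uses it only through Lemma \ref{lm smooth}, for Higgs bundles of slope $d/n$ and rank at most $n$.

\end{document}
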